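\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage[margin=28mm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\cmp}{cmp}
\DeclareMathOperator{\scmp}{scmp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{Relative Fair Choice Rules:\\ A Direct Proof of the Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relative fair choice rule divides each individual's utility by his or her ability and maximizes the lowest weighted sum over a symmetric set of weights. \citet{N} characterized these rules by seven axioms, by way of two rationalizability theorems and eight lemmas. This paper proves the same theorem from three short lemmas. The key observation is that a single choice, made from a union of three problems, shows that the rule maximizes a welfare function. We construct no revealed ordering, and we need neither to prove that the function is continuous nor to extend it beyond the nonnegative orthant. The argument also repairs the convexity step of the original proof.
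\end{abstract}

\section{Introduction}

A planner who holds people responsible for their skills may judge an outcome by how much of their potential it lets them realize. She must then decide how to trade a high average of these fractions against an even distribution of them.

Suppose that Cara and Dan share a workshop. With sole use of it, Cara would earn $10$ and Dan $5$. The payoffs $(6,2)$ give them the fractions $(0.6,0.4)$ of their potential, and the payoffs $(9,1)$ give them $(0.9,0.2)$. A planner who averages the fractions prefers the second outcome. A planner who admits any weight between $1/3$ and $2/3$ on Cara, and scores each outcome by its lowest weighted average, prefers the first. Both follow what \citet{N} calls a \textbf{\textit{relative fair choice rule}}. The main result of that paper, its Theorem~3, is that seven axioms characterize these rules on bargaining problems \citep{Nash} that need not be convex.

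We give a short proof of that result, with the same domain, axioms and conclusion. As in the original, each utility vector $x$ is tied with an equal distribution $(W(x),\dots,W(x))$ in a small test problem. The original proof relies on a revealed ordering to carry this information over to other problems. We instead attach the test problems of two vectors to the problem at hand. In the union, each vector is chosen exactly when its equal distribution is, and the Pareto principle decides between equal distributions. It follows in a few lines that the rule maximizes $W$. One more test problem shows that $W$ is concave, and its supergradients are the weights. The existence of supergradients is the only result we quote.

Section~\ref{sec_problem} fixes the model, and Section~\ref{sec_rules} states the axioms and the theorem. Section~\ref{sec_comparison} compares the two proofs. Section~\ref{sec_literature} credits earlier work, and Section~\ref{sec_discussion} concludes. The Appendix proves both directions in full.

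\section{The Social Choice Problem}
\label{sec_problem}

The individuals are $N=\{1,\dots,n\}$, where $n\geq 2$. A \textit{problem} is a compact set $X\subset\R^n_+$ that contains, for each $i$, a vector with $x_i>0$, and that is comprehensive: $x\in X$ and $\zero\leq y\leq x$ imply $y\in X$.\footnote{The inequalities $y\geq x$ and $y\gg x$ are, respectively, weak and strict in every coordinate, and $y>x$ means $y\geq x$ and $y\neq x$. We write $\one=(1,\dots,1)$, $e^i$ for the $i$th unit vector, $w\cdot x$ for the inner product, and $ax=(a_1x_1,\dots,a_nx_n)$. Operations on sets are taken element by element.}
The \textit{ability} of $i$ in $X$ is $b_i(X)=\max_{x\in X}x_i$. We write $\mathcal{P}$ for the class of all problems and $\mathcal{P}^e$ for those with $b_1(X)=\dots=b_n(X)$. A \textit{choice rule} $F$ selects a nonempty set $F(X)\subset X$ from every $X\in\mathcal{P}$.

For a permutation $\pi$ of $N$, put $x^\pi=(x_{\pi(1)},\dots,x_{\pi(n)})$. A set is \textit{symmetric} if it is closed under every map $x\mapsto x^\pi$. The comprehensive hull and the symmetric comprehensive hull of $A\subset\R^n_+$ are
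\begin{align*}
\cmp A&=\{x\in\R^n_+\mid x\leq a\text{ for some }a\in A\},\\
\scmp A&=\{x\in\R^n_+\mid x\leq a^\pi\text{ for some }a\in A\text{ and some }\pi\}.
\end{align*}
The class $\mathcal{P}^e$ contains all symmetric problems. It is also closed under finite unions, because $b_i(X\cup Y)=\max\{b_i(X),b_i(Y)\}$.

\section{The Relative Fair Choice Rules}
\label{sec_rules}

The axioms are those of \citet{N}. The first four concern efficiency, responsibility, impartiality and robustness.

\begin{description}
\item[Intermediate Pareto.] In every problem $X$, no $x\in F(X)$ admits $y\in X$ with $y\gg x$, and at least one $x\in F(X)$ admits no $y\in X$ with $y>x$.
\item[Scale Invariance.] $F(aX)=aF(X)$ whenever $X\in\mathcal{P}$ and $a\gg\zero$.
\item[Anonymity.] If a problem $X$ is symmetric, then so is $F(X)$.
\item[Continuity.] If problems $X^k$ converge to a problem $X$ in the Hausdorff metric, and $x^k\in F(X^k)$ converge to $x\in X$, then $x\in F(X)$.
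\end{description}

The other three apply only to equal-able individuals (EAI). They describe how choice responds to the removal of options, to a common gain, and to the availability of a compromise.

\begin{description}
\item[Contraction Independence for EAI.] If $X'\subset X$ are both in $\mathcal{P}^e$ and $F(X)$ meets $X'$, then $F(X')=X'\cap F(X)$.
\item[Equal Addition Independence for EAI.] If $x\in X\in\mathcal{P}^e$ and $\beta>0$, then $x\in F(X)$ is equivalent to $x+\beta\one\in F(\cmp(X+\beta\one))$.
\item[Compromisability for EAI.] If $X\in\mathcal{P}^e$ and $z\in X$ is a convex combination of two points of $F(X)$, then some $s\in F(X)$ satisfies $s\geq z$.
\end{description}

Let $\Delta=\{w\in\R^n_+\mid w\cdot\one=1\}$.

\begin{theorem}[\citealp{N}, Theorem 3]
\label{thm_main}
The seven axioms above hold for a choice rule $F$ if and only if, for some nonempty, symmetric, closed and convex set $\mathcal{W}\subset\Delta$,
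\begin{equation}
\label{eq_main}
F(X)=\argmax_{x\in X}\ \min_{w\in\mathcal{W}}\sum_{i\in N}w_i\frac{x_i}{b_i(X)}
\qquad\text{for every }X\in\mathcal{P}.
\end{equation}
\end{theorem}

Taking $\mathcal{W}=\{\one/n\}$ gives the relative utilitarian rule, and taking $\mathcal{W}=\Delta$ gives the relative maximin rule.

\section{Comparison with the Original Proof}
\label{sec_comparison}

Both proofs use the same function $W$. Ours removes three parts of the argument in \citet{N}.

The first is the revealed ordering. The original defines a relation from choices in the problems $\scmp\{x,y\}$. It proves that the relation is complete, transitive, monotone, symmetric and homogeneous, and that its maximal elements are the chosen points (Lemmas~1--3 and Theorem~1 there). It then shows that the level at which $x$ ties with an equal distribution is unique, and that this level represents the relation (Lemma~5 and Theorem~2 there). Our Lemma~\ref{lem_max} takes the place of all these steps. It needs only the existence of a tie.

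The second is the continuity of $W$. The original proves it by a separate sequence argument. It then uses it in an intermediate value argument, to reduce quasiconcavity to the case $W(x)=W(y)$, and to show that a contour set is closed. We reach the case $W(x)=W(y)$ by adding constants. This gives concavity itself and makes no use of the continuity of $W$.

The third is the analysis of a cone in $\R^n$. The original extends $W$ to vectors with negative coordinates, describes an upper contour set by its supporting hyperplanes, recovers $W$ from that description, and separates once more to prove that the weight set is symmetric (Lemmas~6 and~8 there). We take one supergradient inside the orthant. Our weight set is closed, convex and symmetric directly from its definition.

\begin{remark}
\label{rem_gap}
The proof of Lemma~7 in \citet{N} asserts that, if neither $x\geq y$ nor $y\geq x$, then a mixture $z$ of $x$ and $y$ is undominated in $\scmp\{x,y,z\}$. This can fail, because $z$ may lie below a permutation of $x$ or $y$. Take $x=(4,3)$, $y=(1,4)$ and their midpoint $z=(2.5,3.5)$. The function $W(u)=\max_i u_i$ has every property established up to that point, and $W(x)=W(y)>W(z)$. Yet the maximizer $(3,4)$ dominates $z$, so compromisability applied to this triple gives no contradiction. The statement of that lemma is nevertheless true. Our Lemma~\ref{lem_concave} avoids the difficulty by equalizing abilities with points on the axes, which cannot dominate a strictly positive vector.
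\end{remark}

\section{Related Literature}
\label{sec_literature}

The theorem is due to \citet{N}, and we know of no other proof of it. We keep several ideas from that paper: observation \eqref{eq_generator} below, the tie between $x$ and an equal distribution in their symmetric hull (its Lemma~4), the translation of such ties (its Lemma~6), and the use of compromisability in a problem generated by two vectors and their mixture. Everything we need is proved again here.

The other ingredients have classical sources. The function $W$ is an equally distributed equivalent in the sense of \citet{Atkinson}. Comparing choices through a union of menus is customary in revealed preference theory (cf.\ \citealp{Arrow}). Points on the axes are used to fix the ideal point by \citet{KS}. The passage from ties to concavity by adding constants, and from concavity to a minimum of linear functions, follows the proof of the maxmin expected utility theorem of \citet{GS}. Our contribution is the direct argument of Lemma~\ref{lem_max}, the test problem of Lemma~\ref{lem_concave}, and the short route that they make possible.

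Restricted forms of contraction independence appear in \citet{Dubra} and \citet{XY}. An earlier compromisability axiom is due to \citet{OZ99,OZ00}, and \citet{HMZ} characterize rules with finitely many weights and no normalization. Among recent papers, \citet{Nb} obtains multiplicative representations, starting from Theorem~2 of \citet{N}. \citet{KN} characterize an analogous class of preference aggregation rules under uncertainty, again by first deriving a continuous welfare function. \citet{Peitler} gives a short characterization of the relative utilitarian solution, using axioms on randomization that are not imposed here.

\section{Discussion}
\label{sec_discussion}

We have shown that the relative fair choice rules can be characterized without first developing a theory of rationalizability. We close with two comments.

\begin{itemize}
\item The proof uses little of some axioms. \textit{Continuity} is applied only along the families $\scmp\{x,t\one\}$ with $x$ fixed. Only the forward implication of \textit{equal addition independence for EAI} is needed. \textit{Anonymity} and the second half of \textit{intermediate Pareto} enter only through \eqref{eq_generator}.

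\item Theorems~1 and~2 of \citet{N} cover wider classes of rules, and the first of them includes discontinuous ones. They remain of independent interest, although Theorem~\ref{thm_main} does not require them.
\end{itemize}

\appendix

\section{Appendix: Proof of Theorem \ref{thm_main}}

\subsection{Proof of the Only-If Part}

Assume that $F$ satisfies the seven axioms. If $A\subset\R^n_+$ is finite and contains a nonzero vector, then
\begin{equation}
\label{eq_generator}
F(\scmp A)\cap A\neq\emptyset .
\end{equation}
Indeed, \textit{intermediate Pareto} provides a chosen point that is undominated. It must be a permutation of some $a\in A$, and then $a$ is chosen by \textit{anonymity}.

\begin{lem}
\label{lem_tie}
For each nonzero $x\in\R^n_+$, there is a number $W(x)\in[\min_i x_i,\max_i x_i]$ such that $x$ and $W(x)\one$ are both chosen from $T_x=\scmp\{x,W(x)\one\}$.
\end{lem}

\begin{proof}
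The problem $S_t=\scmp\{x,t\one\}=\scmp\{x\}\cup[0,t]^n$ varies continuously with $t\geq0$. Consider the set of $t\geq 0$ with $x\in F(S_t)$. It contains $t=\min_i x_i$ by \eqref{eq_generator}, since then $S_t=\scmp\{x\}$. It is bounded above by $\max_i x_i$ by \textit{intermediate Pareto}, and closed by \textit{continuity}. Let $W(x)$ be its largest element, so that $x\in F(T_x)$. For $t>W(x)$, \eqref{eq_generator} gives $t\one\in F(S_t)$. Letting $t\downarrow W(x)$, we get $W(x)\one\in F(T_x)$ by \textit{continuity}.
\end{proof}

Put $W(\zero)=0$ and $T_{\zero}=\{\zero\}$. Then $W\geq0$, and $W(t\one)=t$ for all $t\geq0$.

\begin{lem}
\label{lem_max}
For every $X\in\mathcal{P}^e$, $F(X)=\argmax_{x\in X}W(x)$.
\end{lem}

\begin{proof}
Take $x\in F(X)$ and $y\in X$, and let $Z=X\cup T_x\cup T_y\in\mathcal{P}^e$. For $u\in\{x,y\}$,
\begin{equation}
\label{eq_both}
\text{if $F(Z)$ meets $T_u$, then $F(Z)$ contains both $u$ and $W(u)\one$.}
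\end{equation}
This is trivial for $u=\zero$, and otherwise follows from Lemma~\ref{lem_tie} and \textit{contraction independence for EAI}. Now $F(Z)$ meets at least one of $X$, $T_x$ and $T_y$, so by \eqref{eq_both} it meets $X$ in every case. The same axiom gives $F(X)=X\cap F(Z)$.

Hence $x\in F(Z)$, and $W(x)\one\in F(Z)$ by \eqref{eq_both}. Since $W(y)\one\in Z$, \textit{intermediate Pareto} shows that $W(y)\leq W(x)$, and that $W(y)\one\notin F(Z)$ if the inequality is strict. Thus $x$ maximizes $W$ on $X$ and, by \eqref{eq_both} again,
\[
y\in F(X)\iff y\in F(Z)\iff W(y)\one\in F(Z)\iff W(y)=W(x). \qedhere
\]
\end{proof}

Two properties of $W$ follow. For all $x\in\R^n_+$,
\begin{align}
W(y)&\leq W(x) &&\text{if }y\in\scmp\{x\},\label{eq_mono}\\
W(\lambda x+\beta\one)&=\lambda W(x)+\beta &&\text{if }\lambda,\beta>0.\label{eq_affine}
\end{align}
Both are clear for $x=\zero$, so let $x\neq\zero$. By \eqref{eq_generator}, $x$ is chosen from $\scmp\{x\}$, and Lemma~\ref{lem_max} gives \eqref{eq_mono}. In particular, $W$ is nondecreasing and invariant under permutations. By Lemma~\ref{lem_tie}, \textit{scale invariance} and \textit{equal addition independence for EAI}, both $\lambda x+\beta\one$ and $(\lambda W(x)+\beta)\one$ are chosen from $\cmp(\lambda T_x+\beta\one)\in\mathcal{P}^e$. By Lemma~\ref{lem_max} they have the same value of $W$, which is \eqref{eq_affine}.

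\begin{lem}
\label{lem_concave}
The function $W$ is concave on $\R^n_+$.
\end{lem}

\begin{proof}
Let $z=\alpha x+(1-\alpha)y$ with $0<\alpha<1$. We must show that $W(z)\geq\alpha W(x)+(1-\alpha)W(y)$. By \eqref{eq_affine}, replacing $x$ and $y$ with $x+\beta\one$ and $y+\gamma\one$, where $\beta,\gamma>0$, raises both sides by $\alpha\beta+(1-\alpha)\gamma$. We may therefore assume that $x,y\gg\zero$ and $W(x)=W(y)$.

Suppose that $W(z)<W(x)$. Let $m$ be the largest coordinate occurring in $x$ or $y$, and let
\[
X=\cmp\{x,\,y,\,z,\,me^1,\dots,me^n\}.
\]
Every ability in $X$ equals $m$, so $X\in\mathcal{P}^e$. Each $me^i$ lies in $\scmp\{x\}$ or $\scmp\{y\}$, so $x$ and $y$ maximize $W$ on $X$ by \eqref{eq_mono}. By Lemma~\ref{lem_max}, $x$ and $y$ are chosen and $z$ is not. \textit{Compromisability for EAI} then gives $s\in X$ with $s>z$. This $s$ is not below $z$. Nor is it below any $me^i$, because $s\gg\zero$ and $n\geq2$. Hence it is below $x$ or $y$, say $z\leq s\leq x$. Since $(1-\alpha)(z-y)=\alpha(x-z)\geq\zero$, we get $z\geq y$, and so $W(z)\geq W(y)=W(x)$, a contradiction.
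\end{proof}

We now use the existence of supergradients \citep[Theorem~23.4]{Rock}: if $f$ is a real-valued concave function on a convex set $C\subset\R^n$ and $p$ is interior to $C$, then some $w\in\R^n$ satisfies $f(y)\leq f(p)+w\cdot(y-p)$ for all $y\in C$.

\begin{proof}[\bf Proof of Theorem \ref{thm_main} (only if)]
Define
\[
\mathcal{W}=\{w\in\Delta\mid w\cdot y\geq W(y)\text{ for all }y\in\R^n_+\}.
\]
This set is closed and convex, and it is symmetric because $W$ is invariant under permutations. Fix $x\in\R^n_+$, and let $w$ be a supergradient of $W$ at the interior point $x+\one$. Since $W(x+\one)=W(x)+1$,
\begin{equation}
\label{eq_super}
W(y)\leq W(x)+1+w\cdot(y-x-\one)\qquad\text{for all }y\in\R^n_+.
\end{equation}
Taking $y=\lambda x+\beta\one$ and using \eqref{eq_affine}, we find
\[
0\leq(\lambda-1)\bigl(w\cdot x-W(x)\bigr)+(\beta-1)(w\cdot\one-1)\qquad\text{for all }\lambda,\beta>0.
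\]
Hence $w\cdot x=W(x)$ and $w\cdot\one=1$. Now \eqref{eq_super} reads $W(y)\leq w\cdot y$, and in particular $w_i\geq W(e^i)\geq0$. Thus $w\in\mathcal{W}$, so $\mathcal{W}$ is nonempty and $W(x)=\min_{v\in\mathcal{W}}v\cdot x$.

Finally, given $X\in\mathcal{P}$, let $a_i=1/b_i(X)$ for each $i$. Then $aX\in\mathcal{P}^e$, so \textit{scale invariance} and Lemma~\ref{lem_max} give $F(X)=\argmax_{x\in X}W(ax)$. This is \eqref{eq_main}.
\end{proof}

\subsection{Proof of the If Part}

\begin{proof}[\bf Proof of Theorem \ref{thm_main} (if)]
Let $F$ be given by \eqref{eq_main}, and put $V(x)=\min_{w\in\mathcal{W}}w\cdot x$. This function is continuous, concave, nondecreasing and invariant under permutations. It satisfies $V(y)>V(x)$ for $y\gg x$, and $V(\lambda x+\beta\one)=\lambda V(x)+\beta$ for $\lambda>0$ and $\beta\geq0$.

The first half of \textit{intermediate Pareto} is immediate. For the second, take a point $x$ with the largest coordinate sum in the nonempty compact set $F(X)$. A feasible $y>x$ would also be chosen and would have a larger sum, so there is none. \textit{Scale invariance} holds because $b(aX)=ab(X)$.

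For \textit{continuity}, let $X^k\to X$ and $x^k\to x$ with $x^k\in F(X^k)$. Then $b(X^k)\to b(X)\gg\zero$, and every $y\in X$ is a limit of points $y^k\in X^k$. With division taken by coordinates, $V(x^k/b(X^k))\geq V(y^k/b(X^k))$. Passing to the limit shows that $x\in F(X)$.

On $\mathcal{P}^e$, homogeneity gives $F(X)=\argmax_{x\in X}V(x)$. This yields \textit{contraction independence for EAI} and, by permutation invariance, \textit{anonymity}. For $X\in\mathcal{P}^e$, the problem $\cmp(X+\beta\one)$ is in $\mathcal{P}^e$, and the maximum of $V$ on it is $\max_X V+\beta$. This yields \textit{equal addition independence for EAI}. Lastly, by concavity, a feasible convex combination of two maximizers of $V$ is again a maximizer, which yields \textit{compromisability for EAI}.
\end{proof}

\end{document}
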